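\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Crap}{C_{\mathrm{rap}}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of nonuniqueness for a parabolic SPDE\\
below the H\"older index $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mueller, Mytnik and Perkins showed that for $0<\gamma<3/4$ the equation
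\[
\frac{\partial u}{\partial t}=\frac{\Delta}{2}u+|u|^\gamma\dot W,
\qquad u(0,\cdot)=0,
\]
driven by space--time white noise on $\R_+\times\R$, has a nonzero solution
with rapid spatial decay. Hence pathwise uniqueness and uniqueness in law both
fail. We give a short proof, valid for the whole range of $\gamma$ at once. We
keep the noise coefficient above $\ep$ on a strip, and show by induction over
parabolic boxes that the effect reaches scale one, uniformly in $\ep$. The
induction step is a gambler's ruin estimate for one real martingale. No
decomposition into clusters, duality or support estimate is needed. The
solution we obtain is nonzero with probability one, and its support contains
the whole strip.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the uniqueness problem for the stochastic heat
equation
\begin{equation}\label{eq:general}
\frac{\partial u}{\partial t}(t,x)=\frac{\Delta}{2}u(t,x)
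+\sigma(x,u(t,x))\dot W(t,x),\qquad t\ge0,\ x\in\R,
\end{equation}
where $\dot W$ is space--time white noise. For coefficients that are Lipschitz
in $u$, Picard iteration gives a pathwise unique solution; see \citet{wal86}
and \citet{shi94}. Population models lead to coefficients that are only
H\"older continuous. For example, the density of super-Brownian motion is a
nonnegative solution with $\sigma=\sqrt u$ [\citet{ks88}]. Signed solutions
with $\sigma=\sqrt{|u|}$ describe two branching populations that annihilate on
contact; see Example~4 of \citet{mmp14}.

For one-dimensional SDEs the critical H\"older index is $1/2$. \citet{yw71}
proved pathwise uniqueness at and above this index, while the equation
$dX=|X|^\gamma\,dB$ of \citet{gir62} has nonzero solutions started from $0$
when $\gamma<1/2$. For \eqref{eq:general} the critical index is $3/4$.
Pathwise uniqueness is due to \citet{mp11} above $3/4$ and to \citet{lxy26} at
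$3/4$. Below $3/4$, \citet{mmp14} showed that the analogue of Girsanov's
equation,
\begin{equation}\label{eq:spde}
\frac{\partial u}{\partial t}(t,x)=\frac{\Delta}{2}u(t,x)
+|u(t,x)|^\gamma\dot W(t,x),\qquad u(0,\cdot)=0,
\end{equation}
has a nonzero solution. Among nonnegative solutions, pathwise nonuniqueness has
been proved for equations with immigration by \citet{bmp10} and \citet{che15},
and for the super-Brownian equation itself by \citet{ls26}. Our aim is to give
a simple proof of the theorem of \citet{mmp14}.

We use their notion of solution. Write $\langle f,g\rangle=\int_\R fg\,dx$ and
$\|f\|_\lambda=\sup_x e^{\lambda|x|}|f(x)|$. The space $\Crap$ consists of the
continuous $f$ with $\|f\|_\lambda<\infty$ for every $\lambda>0$, and carries
the topology given by these norms. Let $W$ be an $(\CF_t)$-white noise on a
filtered probability space satisfying the usual conditions. A predictable
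random field $u_t(x)=u(t,x)$ is a \emph{solution} of \eqref{eq:general} started
from $0$ if, for each $\phi\in C_c^\infty(\R)$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:weak}
\langle u_t,\phi\rangle=\int_0^t\Bigl\langle u_s,\frac{\Delta}{2}\phi\Bigr\rangle\,ds
+\int_0^t\!\!\int\sigma(x,u(s,x))\phi(x)\,W(ds,dx).
\end{equation}
It is \emph{$\Crap$-valued} if every path $t\mapsto u_t$ is continuous in
$\Crap$. The probability space and the noise are part of what is to be
constructed.

\begin{theorem}\label{thm:main}
Let $0<\gamma<3/4$. Then \eqref{eq:spde} has a $\Crap$-valued solution $u$ such
that, almost surely, the set $\{(t,x):u(t,x)\ne0\}$ is dense in
$\R_+\times[0,1]$. Consequently neither uniqueness in law nor pathwise
uniqueness holds for \eqref{eq:spde}.
\end{theorem}

This contains Theorem~1.1 of \citet{mmp14}, which asserts that $u\not\equiv0$
with positive probability. Their proof, the only earlier one we know, quotes
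\citet{bmp10} for $\gamma<1/2$. For $\gamma\ge1/2$ it lets small positive and
negative clusters immigrate and annihilate each other, and shows that some
cluster survives. This requires a construction of the labelled clusters and
their killing measures, escape rates for a conditioned cluster, the support
estimates of \citet{mp92} and the duality of \citet{myt98}. The proof below
uses none of these. We follow the quadratic variation of the noise term, which
is unaffected by the sign of $u$, so annihilation never has to be estimated.

We describe the idea informally for $\gamma\ge1/2$. Equation \eqref{eq:spde} is
invariant under a scaling in which length $L$ corresponds to time $L^2$ and to
mass $L^\alpha$, where
\[
\alpha=\frac{3-2\gamma}{2-2\gamma}.
\]
Note that $\alpha<3$ exactly when $\gamma<3/4$. Replace $|u|^\gamma$ by
$|u|^\gamma\vee\ep$ on the strip $0\le x\le1$. Call an $L^2\times L$ box in the
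strip \emph{quiet} if the noise term has quadratic variation at most
$(\kappa L^\alpha)^2$ there, where $\kappa$ is a small constant. Thanks to
$\ep$, very small boxes are never quiet. We pass from size $L/K$ to size $L$,
for a fixed large $K$, in three steps.

\smallskip
\emph{Step} 1. Test the equation against a bump function supported in the box,
and measure mass in units of $\kappa L^\alpha$. If the box is quiet, the
resulting martingale has quadratic variation at most $1$. By H\"older's
inequality it must also end very close to $0$.

\emph{Step} 2. A box of size $L/K$ that is not quiet gives this martingale
fluctuations of order $K^{-\alpha}$. From that height, Brownian motion stays
away from $0$ for a unit of time with probability of order $K^{-\alpha}$. So if
some smaller box is likely not to be quiet, then the large box fails to be
quiet with probability at least $cK^{-\alpha}$.

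\emph{Step} 3. There are of order $K^3$ smaller boxes. If each fails to be
quiet with probability $cK^{-\alpha}$, and $\alpha<3$, then we expect that one
of them is very likely to fail. This closes the induction.
\smallskip

The difficulty is that the boxes in Step~3 are not independent. We deal with
this by proving a stronger statement. We bound the probability that a box is
quiet by exhibiting a nonnegative local martingale \emph{driven only by the
noise in that box}. Such martingales for disjoint boxes are orthogonal, so the
bounds multiply.

\begin{remark}
Several ingredients have precedents. The exponent $\alpha$ (which is $2\beta$
in their notation) and the use of gambler's ruin for a small mass appear in
\citet{mmp14}. Weighing a gambler's ruin probability against a number of
trials, scale by scale, is the method of \citet{mue00} for blow-up of
nonnegative solutions when $\gamma>3/2$. Comparisons between a localized mass
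and its quadratic variation occur in the compact support proofs of
\citet{mp92} and \citet{kry97}. Measuring an event by the initial value of a
nonnegative martingale that dominates it goes back to \citet{vil39}, and
Definition~\ref{def:price} is a localized variant of the upper price of
\citet{vov12}. The decay estimate in the Appendix is a form of Kato's
inequality, proved in the manner of \citet{yw71}.
\end{remark}

Section~\ref{sec:setup} introduces the approximating equations and derives
Theorem~\ref{thm:main} from two propositions. The main one is reduced to three
lemmas in Section~\ref{sec:induction}, and these are proved in
Section~\ref{sec:stoch}. The other concerns the passage to the limit and is
proved in the Appendix. Apart from standard stochastic calculus, we quote only
existence for Lipschitz coefficients and one heat kernel estimate.

\section{The approximating equations}\label{sec:setup}

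Fix $\gamma\in(0,3/4)$. For $\ep\in(0,1]$ define
\begin{equation}\label{eq:sigma}
\sigma_\ep(x,z)=
\begin{cases}
|z|^\gamma\vee\ep, & x\in[0,1],\\
(|z|^\gamma-\ep)^+, & x\notin[0,1].
\end{cases}
\end{equation}
This function is Lipschitz in $z$, uniformly in $x$, and satisfies
\begin{equation}\label{eq:sigmabounds}
0\le\sigma_\ep(x,z)\le1+|z|,\qquad
\bigl|\sigma_\ep(x,z)-|z|^\gamma\bigr|\le\ep.
\end{equation}
The first line of \eqref{eq:sigma} will make the limit nonzero, and the second
will make it decay in space.

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ for $t>0$, and $p_t=0$ for $t\le0$.
We use the following standard result; see Chapter~3 of \citet{wal86} and
Theorems~2.1 and~2.2 of \citet{shi94}. If $\sigma(x,z)$ is Borel and Lipschitz
in $z$ uniformly in $x$, and $\sigma(\cdot,0)$ is bounded, then Picard
iteration yields a jointly continuous adapted solution of
\begin{equation}\label{eq:mild}
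u(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)\,\sigma(y,u(s,y))\,W(ds,dy).
\end{equation}
All its moments are bounded on $[0,T]\times\R$ for each $T$, and it satisfies
\eqref{eq:weak}. Let $u_\ep$ be this solution for $\sigma=\sigma_\ep$, and put
\[
g_\ep(t,x)=\sigma_\ep(x,u_\ep(t,x)).
\]
We give $C(\R_+\times\R)$ the topology of locally uniform convergence.

\begin{prop}\label{prop:limit}
There is a sequence $\ep_k\downarrow0$ along which $u_{\ep_k}$ converges in law
in $C(\R_+\times\R)$ to a $\Crap$-valued solution $u$ of \eqref{eq:spde}.
\end{prop}

\begin{prop}\label{prop:lower}
Let $O\subset(0,\infty)\times(0,1)$ be a nonempty bounded open rectangle. For
each $\delta>0$ there is a $b>0$ such that
\[
P\Bigl(\sup_O|u_\ep|<b\Bigr)\le\delta\qquad\text{for all sufficiently small }\ep.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u$ from Proposition~\ref{prop:limit}, and let $O,\delta,b$ be as in
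Proposition~\ref{prop:lower}. The set $\{v:\sup_O|v|<b\}$ is open in
$C(\R_+\times\R)$. Therefore
\[
P(u=0\text{ on }O)\le\liminf_{k\to\infty}P\Bigl(\sup_O|u_{\ep_k}|<b\Bigr)\le\delta.
\]
As $\delta$ is arbitrary, the left-hand side is $0$. A union over rectangles
with rational corners gives the density assertion. The zero function solves
\eqref{eq:spde} with the same noise as $u$, so both forms of uniqueness fail.
\end{proof}

\section{Induction over scales: Proof of Proposition~\ref{prop:lower}}
\label{sec:induction}

Fix $\ep\in(0,1]$. For a bounded Borel set $D\subset\R_+\times\R$, let $\CM(D)$
be the linear space of processes
\[
Z_t=z+\int_0^t\!\!\int h(s,x)\,W(ds,dx),
\]
where $z\in\R$ is a constant, and $h$ is predictable, vanishes off $D$ and
satisfies $\int_Dh^2\,ds\,dx<\infty$ a.s. The integrand $h$ may depend on the
entire past, including the noise outside $D$. Each such $Z$ is a continuous
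local martingale that is constant after a deterministic time. We write
$Z_\infty$ for its final value. The space $\CM(D)$ is closed under stopping and
under stochastic integration of bounded predictable processes.

\begin{definition}\label{def:price}
The \emph{price in $D$} of an event $\Gamma$ is
\[
\pi_D(\Gamma)=\inf\{Z_0:\ Z\in\CM(D),\ Z\ge0,\ Z_\infty\ge1\text{ a.s. on }\Gamma\}.
\]
\end{definition}

Clearly $\pi_D$ is increasing in $\Gamma$, $\pi_D(\varnothing)=0$ and
$\pi_D\le1$. The first lemma is our substitute for independence.

\begin{lemma}\label{lem:product}
If $D_1,\dots,D_n$ are disjoint Borel subsets of $D$, then for any events
$\Gamma_1,\dots,\Gamma_n$,
\[
P\Bigl(\bigcap_i\Gamma_i\Bigr)\le\pi_D\Bigl(\bigcap_i\Gamma_i\Bigr)
\le\prod_i\pi_{D_i}(\Gamma_i).
\]
\end{lemma}

The second lemma is the gambler's ruin estimate of Step~2.

\begin{lemma}\label{lem:ruin}
Let $0<\eta\le1/4$, and let $M\in\CM(D)$ with $M_0=0$. Let $\Gamma$ be an event
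on which $\langle M\rangle_\infty\le1$ and $|M_\infty|\le\eta$. If
\[
\pi_D\bigl(\Gamma\cap\{\langle M\rangle_\infty\le16\eta^2\}\bigr)<1/4,
\]
then $\pi_D(\Gamma)\le1-\eta/4$.
\end{lemma}

We now fix the constants. They depend on $\gamma$ but not on $\ep$. Set
\begin{equation}\label{eq:alpha}
\theta=\gamma\vee\tfrac12,\qquad\alpha=\frac{3-2\theta}{2-2\theta}\in[2,3).
\end{equation}
Choose an even integer $K\ge2$ so large that
\begin{equation}\label{eq:K}
(1-\eta/4)^{K^3/4}<1/4,\qquad\text{where }\eta=K^{-\alpha}/4.
\end{equation}
This is possible because the left-hand side is at most
$\exp(-K^{3-\alpha}/64)$. \emph{It is the only place where $\gamma<3/4$, rather
than $\gamma<1$, is needed.} Fix a smooth $f:\R\to[0,1]$ with support in
$(0,1)$ and with $f=1$ on $[1/4,3/4]$. Put
$c_0=\|f'\|_\infty+\frac12\|f''\|_\infty$, and define $\kappa>0$ by
\begin{equation}\label{eq:kappa}
c_0\kappa^{(1-\theta)/\theta}=\eta.
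\end{equation}

A \emph{box of size $L$} is a set
\[
B=(t_0,t_0+L^2]\times(x_0,x_0+L]\subset\R_+\times[0,1].
\]
For such a box let $m_B=\kappa L^\alpha$ and
\[
Q_B=\Bigl\{\sup_B|u_\ep|\le1\ \text{ and }\int_Bg_\ep^2\,dt\,dx\le m_B^2\Bigr\}.
\]
On $Q_B$ we say that $B$ is \emph{quiet}. Define also
\[
\phi_B(t,x)=f\Bigl(\frac{t-t_0}{L^2}\Bigr)f\Bigl(\frac{x-x_0}{L}\Bigr),\qquad
M^B_t=\frac1{m_B}\int_0^t\!\!\int\phi_B(s,x)g_\ep(s,x)\,W(ds,dx).
\]
Then $M^B\in\CM(B)$. The third lemma is Step~1.

\begin{lemma}\label{lem:quiet}
Almost surely on $Q_B$, we have $\langle M^B\rangle_\infty\le1$ and
$|M^B_\infty|\le\eta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We claim that
\begin{equation}\label{eq:claim}
\pi_B(Q_B)\le1-\eta/4\qquad\text{for every box }B.
\end{equation}
If $B$ has size $L$, then $\int_Bg_\ep^2\ge\ep^2L^3$, while
$m_B^2=\kappa^2L^{2\alpha}$ and $2\alpha\ge4$. So $Q_B$ is empty, and
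\eqref{eq:claim} holds, for all $L$ below a positive threshold depending on
$\ep$. By induction it is therefore enough to prove \eqref{eq:claim} for a box
$B$ of size $L$, assuming it for all boxes of size $L/K$.

The central part of $B$,
\[
(t_0+L^2/4,\,t_0+3L^2/4]\times(x_0+L/4,\,x_0+3L/4],
\]
is the disjoint union of $K^3/4$ boxes $B_i$ of size $L/K$, and $\phi_B=1$ on
each of them. On the event $Q_B\cap\{\langle M^B\rangle_\infty\le16\eta^2\}$ we
have, for every $i$, $\sup_{B_i}|u_\ep|\le1$ and
\[
\int_{B_i}g_\ep^2\le m_B^2\langle M^B\rangle_\infty\le K^{-2\alpha}m_B^2=m_{B_i}^2.
\]
Thus all the $B_i$ are quiet on this event. Lemma~\ref{lem:product}, the
induction hypothesis and \eqref{eq:K} give
\[
\pi_B\bigl(Q_B\cap\{\langle M^B\rangle_\infty\le16\eta^2\}\bigr)
\le\prod_i\pi_{B_i}(Q_{B_i})\le(1-\eta/4)^{K^3/4}<1/4.
\]
By Lemma~\ref{lem:quiet} we may apply Lemma~\ref{lem:ruin} with $D=B$, $M=M^B$
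and $\Gamma=Q_B$. This proves \eqref{eq:claim}.

Now let $O$ and $\delta$ be given. Choose $n$ with $(1-\eta/4)^n\le\delta$, and
choose $n$ disjoint boxes in $O$ of a common size $L$. Choose $b\in(0,1]$ with
$b^{2\gamma}L^3\le\kappa^2L^{2\alpha}$. None of these choices depends on $\ep$.
If $\ep\le b^\gamma$ and $\sup_O|u_\ep|<b$, then $g_\ep\le b^\gamma$ on $O$, so
all $n$ boxes are quiet. By Lemma~\ref{lem:product} and \eqref{eq:claim}, this
has probability at most $(1-\eta/4)^n\le\delta$.
\end{proof}

\section{Stochastic analysis: Proofs of Lemmas~\ref{lem:product},
\ref{lem:ruin} and~\ref{lem:quiet}}\label{sec:stoch}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
A nonnegative $Z\in\CM(D)$ is a supermartingale, so $P(Z_\infty\ge1)\le Z_0$.
This gives the first inequality.

For the second, take nonnegative $Z^i\in\CM(D_i)$ with $Z^i_\infty\ge1$ on
$\Gamma_i$, and let $h_i$ be their integrands. For $i\ne j$ we have $h_ih_j=0$,
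hence $\langle Z^i,Z^j\rangle=0$. By It\^o's formula, $Z=\prod_iZ^i$ belongs to
$\CM(D)$, with integrand $\sum_ih_i\prod_{j\ne i}Z^j$. It is nonnegative,
starts at $\prod_iZ^i_0$, and has $Z_\infty\ge1$ on $\bigcap_i\Gamma_i$. Now
take the infimum over the $Z^i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ruin}]
Write $A=\langle M\rangle$. Stopping $M$ at $\inf\{t:A_t>1\}$ changes nothing
on $\Gamma$, so we may assume that $A\le1$. By hypothesis there is a
nonnegative $Y\in\CM(D)$ with $Y_0\le1/4$ and $Y_\infty\ge1$ on
$\Gamma\cap\{A_\infty\le16\eta^2\}$. Let
\[
\tau=\inf\{t:|M_t|=2\eta\},\qquad\tau'=\inf\{t\ge\tau:|M_t|=\eta\},
\]
with $\inf\varnothing=\infty$. We use one martingale before $\tau$ and another
after it.

The first is
\[
S_t=\frac{4\eta^2-M_{t\wedge\tau}^2+A_{t\wedge\tau}}{16\eta^2}.
\]
It belongs to $\CM(D)$, starts at $1/4$, and satisfies
$S_t\ge A_{t\wedge\tau}/(16\eta^2)\ge0$. Considering separately the cases
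$A_\infty\le16\eta^2$ and $A_\infty>16\eta^2$, we see that
\begin{equation}\label{eq:before}
Y_\infty+S_\infty\ge1\qquad\text{on }\Gamma\cap\{\tau=\infty\}.
\end{equation}

The second is
\[
R_t=G_{t\wedge\tau}-G_{t\wedge\tau'},\qquad\text{where }
G_t=e^{(A_t-1)/2}\sin(|M_t|-\eta).
\]
Between $\tau$ and $\tau'$ the sign of $M$ is constant, so It\^o's formula
gives
\[
dR_t=-\one(\tau<t\le\tau')\,e^{(A_t-1)/2}\cos(|M_t|-\eta)\sgn(M_t)\,dM_t.
\]
Thus $R\in\CM(D)$, and $R=0$ up to time $\tau$. We have $G\le1$, and
$G_\tau\ge e^{-1/2}\sin\eta\ge\eta/2$ when $\tau<\infty$. Hence
\begin{equation}\label{eq:Rlower}
R_t\ge\eta/2-1\qquad\text{for all }t.
\end{equation}
On $\Gamma\cap\{\tau<\infty\}$ the bound $|M_\infty|\le\eta$ forces
$\tau'<\infty$, and then $G_{\tau'}=0$. Therefore
\begin{equation}\label{eq:after}
R_\infty\ge\eta/2\qquad\text{on }\Gamma\cap\{\tau<\infty\}.
\end{equation}

Now set
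\[
Z=1+R+\frac\eta2(Y+S-1)\in\CM(D).
\]
Then $Z_0\le1-\eta/4$. Since $Y+S\ge0$, \eqref{eq:Rlower} shows that $Z\ge0$.
Finally, $Z_\infty\ge1$ on $\Gamma$: use \eqref{eq:before} and $R=0$ when
$\tau=\infty$, and use \eqref{eq:after} and $Y+S\ge0$ when $\tau<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
The bound on $\langle M^B\rangle_\infty$ follows from $0\le\phi_B\le\one_B$.
For the other bound, apply \eqref{eq:weak} to the spatial factor of $\phi_B$,
and integrate by parts against its time factor. The boundary terms vanish,
which leaves
\[
m_BM^B_\infty=-\int_Bu_\ep\Bigl(\frac{\partial}{\partial t}+\frac\Delta2\Bigr)\phi_B\,dt\,dx.
\]
Hence $|M^B_\infty|\le c_0L^{-2}m_B^{-1}\int_B|u_\ep|$. On $Q_B$ we have
$|u_\ep|^{2\theta}\le|u_\ep|^{2\gamma}\le g_\ep^2$ throughout $B$. Since
$2\theta\ge1$ and $B$ has area $L^3$, H\"older's inequality gives
\[
\int_B|u_\ep|\le L^{3-3/(2\theta)}\Bigl(\int_Bg_\ep^2\Bigr)^{1/(2\theta)}
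\le L^{3-3/(2\theta)}m_B^{1/\theta}.
\]
By \eqref{eq:alpha}, $\alpha(1-\theta)/\theta=3/(2\theta)-1$. So the powers of
$L$ cancel, and \eqref{eq:kappa} yields
\[
|M^B_\infty|\le c_0L^{1-3/(2\theta)}m_B^{(1-\theta)/\theta}
=c_0\kappa^{(1-\theta)/\theta}=\eta.\qedhere
\]
\end{proof}

\appendix
\section{Tightness and spatial decay: Proof of Proposition~\ref{prop:limit}}

\begin{lemma}\label{lem:moments}
For $q\ge2$ and $T>0$ there is a $C=C(q,T)$ such that, for all $\ep\in(0,1]$,
$t,t'\in[0,T]$ and $x,x'\in\R$,
\begin{equation}\label{eq:moments}
\|u_\ep(t,x)\|_{L^q}\le C,\qquad
\|u_\ep(t,x)-u_\ep(t',x')\|_{L^q}\le C\bigl(|t-t'|^{1/4}+|x-x'|^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $\nu(t)=\sup_x\|u_\ep(t,x)\|_{L^q}^2$ is locally bounded. Apply
the Burkholder--Davis--Gundy and Minkowski inequalities to \eqref{eq:mild}, and
use \eqref{eq:sigmabounds}. This gives
\[
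\nu(t)\le C_q\int_0^t(t-s)^{-1/2}(1+\nu(s))\,ds.
\]
Iterating once and applying Gronwall's lemma proves the first bound. The second
then follows from the same two inequalities and the estimate [Lemma~6.2 of
\citet{shi94}]
\[
\int_0^\infty\!\!\int\bigl(p_{t-s}(x-y)-p_{t'-s}(x'-y)\bigr)^2dy\,ds
\le C\bigl(|t-t'|^{1/2}+|x-x'|\bigr).\qedhere
\]
\end{proof}

By Kolmogorov's criterion the laws of the $u_\ep$ are tight in
$C(\R_+\times\R)$. Fix $\ep_k\downarrow0$ such that $u_{\ep_k}$ converges in
law, and call the limit $u$. By Fatou's lemma, $u$ also satisfies
\eqref{eq:moments}. The next lemma says that outside the strip the limit
creates no mass.

\begin{lemma}\label{lem:decay}
For all $\lambda,T>0$ there is a $C=C(\lambda,T)$ such that
\[
E\int_j^{j+1}|u(t,x)|\,dx\le Ce^{-\lambda|j|}\qquad\text{for all }t\le T,\ j\in\Z.
\]
\end{lemma}

\begin{proof}
Let $w_t(x)=E|u(t,x)|$, which is bounded on $[0,T]\times\R$. We first show that
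for every nonnegative $\chi\in C_c^\infty(\R)$ vanishing on $[-1,2]$,
\begin{equation}\label{eq:kato}
\langle w_t,\chi\rangle\le\frac12\int_0^t\langle w_s,\chi''\rangle\,ds.
\end{equation}

Fix $\ep$ and put $r=\ep^{1/\gamma}$. Let $F$ be smooth, even and convex, with
$F(0)=0$ and $F'(z)=\sgn z$ for $|z|\ge r/2$. Then $|F'|\le1$ and
$|z|-r\le F(z)\le|z|$. Let $J$ be a smooth probability density supported in
$[-1,1]$. For $0<\delta<1$ put $J_\delta=\delta^{-1}J(\cdot/\delta)$ and
$v(t,\cdot)=J_\delta*u_\ep(t,\cdot)$. By \eqref{eq:weak}, $v(\cdot,x)$ is a
semimartingale for each $x$. Convexity gives $F'(v)\Delta v\le\Delta(F(v))$, so
by It\^o's formula
\begin{equation}\label{eq:ito}
EF(v(t,x))\le\frac12\int_0^t\Bigl(E\bigl[\Delta(F(v))(s,x)\bigr]+I_\delta(s,x)\Bigr)ds,
\end{equation}
where
\[
I_\delta(s,x)=\int J_\delta(x-y)^2\,E\bigl[F''(v(s,x))\,g_\ep(s,y)^2\bigr]\,dy.
\]

Suppose that $x\notin[-1,2]$ and $|y-x|\le\delta$, so that $y\notin[0,1]$. If
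$F''(v(s,x))g_\ep(s,y)\ne0$, then $|v(s,x)|\le r/2$ and, by \eqref{eq:sigma},
$|u_\ep(s,y)|>r$. In that case
\[
g_\ep(s,y)^2\le r^{2\gamma-4}|u_\ep(s,y)|^4
\le16r^{2\gamma-4}|u_\ep(s,y)-v(s,x)|^4.
\]
By \eqref{eq:moments}, $E|u_\ep(s,y)-v(s,x)|^4\le C\delta^2$. Since
$\int J_\delta^2=C/\delta$, it follows that $I_\delta(s,x)\le C(\ep,T)\delta$.
Integrate \eqref{eq:ito} against $\chi$, integrate by parts in $x$, and let
$\delta\downarrow0$. We obtain
\[
E\langle F(u_\ep(t,\cdot)),\chi\rangle
\le\frac12\int_0^tE\langle F(u_\ep(s,\cdot)),\chi''\rangle\,ds.
\]
Now let $\ep=\ep_k\to0$. As $F$ is within $r$ of the absolute value, and
\eqref{eq:moments} gives uniform integrability, \eqref{eq:kato} follows.

Because $w$ is bounded, a cutoff extends \eqref{eq:kato} to smooth $\chi\ge0$
that vanish on $[-1,2]$ and have $\chi,\chi',\chi''$ integrable. Fix a smooth
$\zeta:\R\to[0,1]$ with $\zeta=0$ on $[-1,2]$ and $\zeta(x)=1$ for $|x|\ge3$.
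Take $\chi=\zeta\psi$, where $\psi(x)=1/\cosh(\lambda(x-j))$. Since
$\psi''\le\lambda^2\psi$ and $|\psi'|\le\lambda\psi$,
\[
\chi''\le\lambda^2\chi+C(\lambda)e^{-\lambda|j|}\one_{[-3,3]}.
\]
Gronwall's lemma and \eqref{eq:kato} give
$\langle w_t,\chi\rangle\le Ce^{-\lambda|j|}$ for $t\le T$. If $|j|\ge4$, then
$\chi\ge1/\cosh\lambda$ on $[j,j+1]$, and the result follows. For the remaining
$j$ it follows from the boundedness of $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We first check that the paths of $u$ are continuous in $\Crap$. Fix $T\ge1$ and
let $D_j=[0,T]\times[j,j+1]$. Let $H_j$ be the H\"older seminorm of $u$ of
index $1/8$ on $D_j$. By \eqref{eq:moments} and Kolmogorov's theorem,
$\sup_jEH_j<\infty$. For $0<h\le1$, each point of $D_j$ lies in a square of
side $h$ contained in $D_j$. Averaging over this square gives
\[
\sup_{D_j}|u|\le h^{-2}\int_{D_j}|u|+2H_jh^{1/8}.
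\]
With $h=e^{-\lambda|j|/3}$, Lemma~\ref{lem:decay} yields
$E\sup_{D_j}|u|\le Ce^{-\lambda|j|/24}$. Since $\lambda$ is arbitrary, summing
over $j$ shows that almost surely $\sup_{t\le T}\|u_t\|_\lambda<\infty$ for all
$\lambda$ and $T$. Together with joint continuity, this makes $t\mapsto u_t$
continuous in $\Crap$. On the exceptional null set we redefine $u$ to be $0$.

It remains to find the noise. For $\phi\in C_c^\infty(\R)$ let
\[
N_t(\phi)=\langle u_t,\phi\rangle-\int_0^t\Bigl\langle u_s,\frac\Delta2\phi\Bigr\rangle\,ds,
\]
and define $N^\ep_t(\phi)$ in the same way from $u_\ep$. By \eqref{eq:weak},
both $N^\ep_t(\phi)$ and
$N^\ep_t(\phi)^2-\int_0^t\langle g_\ep(s,\cdot)^2,\phi^2\rangle\,ds$ are
martingales. By \eqref{eq:sigmabounds} and \eqref{eq:moments}, they are bounded
in $L^2$ uniformly in $\ep$ on bounded time intervals, and replacing $g_\ep^2$
by $|u_\ep|^{2\gamma}$ causes an error of order $\ep$ in $L^1$. So we may test
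their increments against bounded continuous functionals of the past and let
$\ep=\ep_k\to0$. This shows that $N(\phi)$ is a continuous martingale in the
filtration of $u$, with
\[
\langle N(\phi)\rangle_t=\int_0^t\!\!\int|u(s,x)|^{2\gamma}\phi(x)^2\,dx\,ds.
\]

By this isometry, $N$ extends to an orthogonal martingale measure. Enlarge the
space to carry an independent white noise $W'$, take the usual augmentation of
the joint filtration, and define, for $\phi\in L^2(\R)$,
\[
W_t(\phi)=\int_0^t\!\!\int\one(u\ne0)|u|^{-\gamma}\phi\,N(ds,dx)
+\int_0^t\!\!\int\one(u=0)\phi\,W'(ds,dx).
\]
This is linear in $\phi$, and is a continuous martingale with quadratic
variation $t\|\phi\|_2^2$. By L\'evy's theorem $W$ is a white noise. Moreover,
$\int_0^t\!\int|u|^\gamma\phi\,W(ds,dx)=N_t(\phi)$ for $\phi\in C_c^\infty(\R)$,
which is \eqref{eq:weak} for equation \eqref{eq:spde}.
\end{proof}

\end{document}
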